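\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Helical vortices beyond the binormal time scale]{Helical vortices beyond the binormal time scale and leapfrogging at finite distance for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

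\begin{document}

\begin{abstract}
We study $N$ helical vortices of the same sign and of thickness $\ep$ in an ideal fluid without swirl. The cores are arbitrary, and they may be surrounded by an arbitrary tail of the same sign with circulation $O(1/|\ln\ep|)$. We prove that the vortices remain concentrated and follow the Biot--Savart filament law up to a time independent of $\ep$, that is, for order $|\ln\ep|$ revolutions, provided their distances stay at least of order $|\ln\ep|^{-1/2}$. Earlier results on several vortices with general data stop at times $O(1/|\ln\ep|)$. A new limit appears on the longer interval: helices with equal self-induced angular speeds leave the binormal flow at times of order $|\ln\ep|^{-1/2}$, and their phases solve Newton's equations. In particular, two equal helices on one cylinder, at any fixed angular offset in $(0,\pi)$, leapfrog of order $|\ln\ep|^{1/2}$ times. The proof does not keep the supports of the vortices apart. It rests on a multiscale bound for the energy flux through a region carrying little vorticity.
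\end{abstract}

\maketitle
{\small\textbf{Keywords:} Euler equations, helical vortices, leapfrogging, energy flux, filamentation.}

\section{Introduction}

The vorticity $\boldsymbol\omega=\nabla\times u$ of an ideal incompressible fluid in $\R^3$ satisfies
\begin{equation}\label{euler}
\partial_t\boldsymbol\omega+(u\cdot\nabla)\boldsymbol\omega=(\boldsymbol\omega\cdot\nabla)u,\qquad \operatorname{div}u=0.
\end{equation}
We study solutions concentrated in several helical tubes of thickness $\ep$ and circulation of order one. Throughout the paper,
\[L=|\ln\ep|.\]

\subsection{Background}
A thin vortex tube is expected to move along its binormal with speed of order $L$; see \cite{JS} for this \emph{vortex filament conjecture}. A helix then rotates rigidly and makes one revolution in a time of order $1/L$. Rigidly rotating Euler flows near helices were constructed in \cite{DDMW1,GM,AMY}.

For general data less is known. Donati, Lacave and Miot \cite{DLM} treat helices of distinct radii in a cylinder for $t\le T/L$, when their interaction is negligible. Cao, Fan, Qin and Wan \cite{CFQW}, following the work \cite{BCM} on rings, treat helices at distance $1/L$ for $t\le T_\rho/L^2$, and obtain a prescribed number of leapfrogs for a sufficiently tight pair. Donati, Hientzsch, Lacave and Miot \cite{DHLM} treat rings at distance $L^{-1/2}$ for $t\le T_0/L$, which is a fraction of a period. At that distance, special leapfrogging rings are constructed in \cite{DDMW2,GHH}. Longer times have been reached for general data only with a \emph{single} vortex: times of order one for a helix \cite{GZ}, and all times for a ring \cite{GJZ}.

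The obstacle is filamentation. A single vortex stays concentrated because its energy is conserved \cite{Tu,BeCM}. With several vortices one must bound the energy they exchange, and the existing proofs do so by keeping their supports apart. But a thin vortex can leave a tail behind \cite{GJZ}. A tail of circulation $1/L$ may induce velocities of order $\ep^{-1}L^{-1/2}$, and it may enter another core. It is suggested in \cite{DHLM} that further assumptions on the data might be needed for this reason.

Moreover, in all the leapfrogging theorems above, the two tubes collapse onto one curve as $\ep\to0$. The leapfrogging computed and observed for rotor tip vortices \cite{DSR,QBLH}, which grows out of the mutual-inductance instability \cite{Wi}, is different. There the tubes start at a finite distance from each other.

For vortices of the same sign, we remove the obstacle of filamentation and prove leapfrogging at finite distance.

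\subsection{Main result}
Fix a pitch $h>0$, identify $\R^2$ with $\mathbb C$, and put $x^\perp=(-x_2,x_1)$ and $\jb x=(h^2+|x|^2)^{1/2}$. Helical solutions of \eqref{euler} without swirl have the form $\boldsymbol\omega=h^{-1}\omega(e^{-\ii x_3/h}x,t)\,(x^\perp,h)$, where
\begin{equation}\label{heuler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=-\nabla^\perp\int G(\cdot,y)\,\omega(y,t)\,dy\qquad\text{in }\R^2 .
\end{equation}
Here $G$ is the Green's function \eqref{series} of $-\operatorname{div}(K\nabla\cdot)$, with $K(x)=I-x\otimes x/\jb x^2$. Bounded compactly supported data have a unique global solution. It is transported by a measure-preserving flow and conserves $\int|x|^2\omega$ and $\frac12\iint G\,\omega\,\omega$; see \cite{ET,GZ0}.

Fix $\gamma_1,\dots,\gamma_N>0$ and $M\ge1$. Let $z_1,\dots,z_N\in B(0,M)$, possibly depending on $\ep$, satisfy $|z_i-z_j|\ge2/(ML)$ for $i\ne j$. We assume
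\begin{gather}
0\le\omega_0\le M\ep^{-2},\qquad\supp\omega_0\subset B(0,M),\qquad\int\omega_0\le\sum_i\gamma_i+\frac ML,\label{H1}\\
\iint_{B(z_i,\sqrt\ep)^2}\ln\frac1{|x-y|}\,\omega_0(x)\omega_0(y)\,dx\,dy\ge\gamma_i^2L-M\qquad(1\le i\le N).\label{H2}
\end{gather}
Condition \eqref{H2} holds for large $M$ whenever $B(z_i,\ep)$ carries mass $\gamma_i$. No profile is prescribed, and the extra mass $M/L$ may lie anywhere in $B(0,M)$.

For points $q_1,\dots,q_N$, define the self-induced angular speeds and the interaction velocities by
\[
\Omega_i(q_i)=\frac{\gamma_iL}{4\pi h\jb{q_i}},\qquad w_i=-\sum_{j\ne i}\gamma_j\nabla_x^\perp G(q_i,q_j).
\]
Let $A(x)=\jb x/(2\pi h)$, and let $S$ be the regular part of $G$ from Proposition \ref{green}.

\begin{theorem}\label{main}
There are $c_0,\ep_0,C>0$, depending only on $h,N,\gamma_i,M$, with the following property. Let $\ep<\ep_0$ and assume \eqref{H1}--\eqref{H2}. Then there are $C^1$ curves $q_i:[0,T_\ep]\to\R^2$ with $|q_i(0)-z_i|\le CL^{-2}$, where, setting
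\[
d(t)=\min\Big\{1,\min_{i\ne j}|q_i(t)-q_j(t)|\Big\},\qquad\sigma(t)=\int_0^t\Big(1+\frac1{L\,d(t')^2}\Big)dt',
\]
$T_\ep$ is the first time at which $\sigma=c_0$ or $d=1/(ML)$. On $[0,T_\ep]$ the following hold.
\begin{enumerate}
\item There are points $\hat q_i$ with $|\hat q_i-q_i|\le CL^{-2}$ and $\big|\int_{B(\hat q_i,\sqrt\ep)}\omega-\gamma_i\big|\le C/L$.
\item $|\dot q_i+\Omega_i(q_i)q_i^\perp-w_i|\le C$.
\item There are $C^1$ functions $P_i$ with
\[\Big|P_i-\frac{\gamma_i}2|q_i|^2\Big|\le\frac{C\ln L}{L^2},\qquad|\dot P_i-\gamma_i\,q_i\cdot w_i|\le\frac C{Ld^2}.\]
\item There are constants $\Lambda_i$, determined by $\omega_0$, with $|\Lambda_i-L|\le C$, such that
\[
H(q)=\sum_i\frac{\gamma_i^2}2\big(\Lambda_iA(q_i)+S(q_i,q_i)\big)+\sum_{i<j}\gamma_i\gamma_jG(q_i,q_j)
\]
satisfies $|H(q(t))-H(q(0))|\le C(\sigma(t)+L^{-1}\ln L)$.
\end{enumerate}
\end{theorem}

In particular, $T_\ep$ is bounded below independently of $\ep$ whenever $d\gtrsim L^{-1/2}$. This interval is longer by a factor of order $L$ than those of \cite{DLM,DHLM}, and by a factor of order $L^2$ than that of \cite{CFQW}.

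\begin{remark}
In the regime of \cite{CFQW} with circulations of order one, $d\asymp1/L$ and $t=O(L^{-2})$, so that $\sigma=O(1/L)$. For positive circulations, (1), (2) and Gronwall's lemma therefore give concentration of mass along the limiting trajectories on every compact interval of their existence. Unlike \cite{CFQW,DLM}, we need a common sign, and we localize mass only. Supports are not localized in our class even at $t=0$.
\end{remark}

The main step is to show that each vortex nearly conserves a suitably normalized local energy, wherever the tails go. We cut off the interactions of relative range $\delta$ inside an annular strip of relative width $\delta$. The strips are nested, and are chosen so that the one of width $\delta$ has mass $O(\delta^{3/4}/L)$. The flux through it is cubic in this mass and costs two derivatives. It is thus proportional to $\delta^{9/4-2}$, which is summable over the scales. Since the good strips change with time, we average over them with weights that depend on the solution.

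We also use several known ideas: the passage from energy to concentration \cite{Tu,BeCM}, symmetrization of the nonlinearity \cite{De}, exponential weights as in \cite{ISG}, and the co-moving stream function as a distance to the core, as in Meyer's work \cite{Me} on nearly circular planar vortices.

\subsection{Leapfrogging at finite distance}
Fix radii $R_i>0$ and put
\[\mm_i=4\pi h\jb{R_i}^3,\qquad V_{ij}(\vartheta)=G(R_ie^{\ii\vartheta},R_j).\]
The limiting system is
\begin{equation}\label{newton}
\mm_i\vartheta_i''=\sum_{j\ne i}\gamma_i\gamma_jV_{ij}'(\vartheta_i-\vartheta_j).
\end{equation}
If $R_i=R_j$, the force is attractive and singular where $\vartheta_i=\vartheta_j$ modulo $2\pi$. We call such a collision \emph{simple} if all other pairs stay apart. The solution is continued through it by letting the two points pass each other, with the energy, the sum of their velocities and all other velocities continuous. This continuation is unique; see Section \ref{sec5}.

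\begin{theorem}\label{limit}
Assume \eqref{H1}--\eqref{H2}.
\begin{enumerate}
\item Suppose that $|z_i|=R_i$, that the $R_i$ are distinct, and that the numbers $\gamma_i/\jb{R_i}$ are distinct. Then there are $T_0,C>0$ such that, for small $\ep$, $T_\ep\ge T_0$ and
\[|q_i(t)-e^{-\ii\Omega_i(z_i)t}z_i|\le C(t+1/L)\qquad(0\le t\le T_0).\]
\item Suppose that $\gamma_i/\jb{R_i}$ does not depend on $i$, and put $\Omega=\Omega_i(R_i)$. Let $\vartheta$ solve \eqref{newton} on $[0,\tau_1]$ with finitely many collisions, all simple and none at time $0$. Assume that, as $\ep\to0$,
\[z_i\to R_ie^{\ii\vartheta_i(0)},\qquad\frac{\gamma_i\sqrt L}{2\mm_i}(|z_i|^2-R_i^2)\to\vartheta_i'(0).\]
Then $T_\ep\ge\tau_1/\sqrt L$ for small $\ep$, and
\[\sup_{0\le t\le\tau_1/\sqrt L}\big|e^{\ii\Omega t}q_i(t)-R_ie^{\ii\vartheta_i(\sqrt L\,t)}\big|\to0 .\]
\end{enumerate}
\end{theorem}

In case (1) the binormal law is thus valid for $o(L)$ revolutions. The term $Ct$ cannot be replaced by $o(1)$, since one datum can be admissible for both $\ep$ and $\ep/2$. In case (2) the law fails after order $\sqrt L$ revolutions, unless $\vartheta$ is an equilibrium.

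Now take two equal vortices, and let $\xi(t)$ be the continuous determination of $\arg q_1-\arg q_2$. A \emph{leapfrog} is a full turn of the point $(\xi,|q_1|-|q_2|)$ about the origin. During it, each helix passes once inside the other.

\begin{theorem}\label{leap}
Let $N=2$, $\gamma_1=\gamma_2$, $R>0$ and $\theta_*\in(0,\pi)$. There are $T_0,C>0$ such that the following holds for small $\ep$. Assume \eqref{H1}--\eqref{H2} with
\[z_1=Re^{\ii\theta_0},\qquad z_2=R,\qquad L^{-1/2}\le\theta_0\le\theta_* .\]
Then $T_\ep\ge T_0$ and $|\xi|<\pi$ on $[0,T_0]$. The number of leapfrogs in this interval lies between $C^{-1}\sqrt L/\theta_0$ and $C\sqrt L/\theta_0$.
\end{theorem}

For fixed $\theta_0$ this gives order $\sqrt L$ leapfrogs, and Theorem \ref{limit}(2) identifies their limiting shape. At distance $L^{-1/2}$ it gives order $L$ leapfrogs.

Section 2 describes $G$ and explains \eqref{newton} formally. Section 3 proves the local energy estimate. Section 4 proves Theorem \ref{main}, and Section 5 proves Theorems \ref{limit} and \ref{leap}.

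\section{Preliminaries and formal derivation of the dynamical system}

\subsection{The decomposition of Green's function}
Let $r_<$ and $r_>$ be the smaller and the larger of $|x|,|y|$, and let $\phi$ be the angle between $x$ and $y$. Separation of variables gives (see \cite{Ha,CFLQ})
\begin{equation}\label{series}
G(x,y)=-\frac1{2\pi}\Big(\ln r_>+\frac{r_>^2}{2h^2}\Big)-\frac{r_<r_>}{\pi h^2}\sum_{n\ge1}I_n'\Big(\frac{nr_<}h\Big)K_n'\Big(\frac{nr_>}h\Big)\cos n\phi ,
\end{equation}
with the modified Bessel functions $I_n,K_n$. From this formula we use only that $G$ is symmetric and $O(2)$-invariant, and that $G(x,y)-G(x,y')\to0$ as $|x|\to\infty$.

\begin{proposition}\label{green}
We have
\[G(x,y)=A(x,y)\ln\frac1{\rho(x,y)}+S(x,y),\qquad\rho(x,y)=|Q(x,y)(x-y)|.\]
The functions $A,S$ and the invertible matrix $Q$ are smooth, and $A,S,\rho$ are symmetric and $O(2)$-invariant. Moreover $A(x,x)=A(x)$, and $Q(x,x)$ is diagonal in the polar frame, with determinant one.
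\end{proposition}

\begin{proof}
As in \cite{DLM,CFQW}, let
\[T(x)=x\exp\int_0^{|x|^2}\frac{ds}{2h(h+\sqrt{h^2+s})}.\]
In the polar frame, $DT$ is a positive multiple of $\operatorname{diag}(\jb x/h,1)$, and $K=\operatorname{diag}(h^2/\jb x^2,1)$. So in the variable $T(x)$ the principal part of the operator is a multiple of $\Delta$.

Hadamard's construction \cite[\S17.4]{Ho} gives a parametrix $-A(x,y)\ln|T(x)-T(y)|$, with $A$ smooth and $A(x,x)=(2\pi)^{-1}(\det K)^{-1/2}=A(x)$. Being a two-sided fundamental solution, $G$ differs from it by a smooth kernel. Take
\[Q(x,y)=\big(\det DT(x)\det DT(y)\big)^{-1/4}\int_0^1DT(y+s(x-y))\,ds ,\]
which is positive definite. Finally, average $A$ and $S$ over the symmetries.
\end{proof}

\begin{lemma}\label{mono}
For $R>0$, the function $V(\vartheta)=G(Re^{\ii\vartheta},R)$ satisfies $V'<0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
Put $x=Re^{\ii\vartheta}$, and consider the half-plane that contains the point $R$ and is bounded by the line through $0$ and $x$. The function $G(\cdot,R)-G(\cdot,Re^{2\ii\vartheta})$ vanishes on this line and at infinity, and tends to $+\infty$ at its pole. By the maximum principle it is positive in the half-plane. By Hopf's lemma its angular derivative at $x$, which equals $2V'(\vartheta)$, is negative.
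\end{proof}

We work in a closed disc $\DD$ that is fixed in Section 3; there $\rho\asymp|x-y|$. Choose a smooth nonincreasing function $\ell$ with $\ell(u)=\ln(1/u)$ for $u\le\frac12$ and $\ell(u)=0$ for $u\ge1$. For $\delta\le1$, the part of $G$ of range $\delta$ is $G_\delta=A(x,y)\,\ell(\rho/\delta)$. For a vector field $Z$ and a kernel $k$, write
\[\cL_Zk=Z(x)\cdot\nabla_xk+Z(y)\cdot\nabla_yk .\]
Since $(\nabla_x+\nabla_y)\ln\rho$ is bounded, Proposition \ref{green} gives
\begin{gather}
|\nabla^aG|\lesssim\rho^{-a},\qquad|\nabla^a(G-G_\delta)|\lesssim(\delta+\rho)^{-a}\qquad(a\ge1),\label{ker1}\\
|\cL_ZG|+|\cL_ZG_\delta|\lesssim\frac{|Z(x)-Z(y)|}{|x-y|}+|Z(y)|\big(1+|\ln|x-y||\big).\label{ker2}
\end{gather}

Put $\mu=\omega(\cdot,t)\,dx$. For $0\le\nu\le\mu$, write $k\nu=\int k(\cdot,y)\,d\nu(y)$ and $v[\nu]=-\nabla^\perp G\nu$. By symmetry,
\begin{equation}\label{sym}
\int v[\nu]\cdot Z\,d\nu=\frac12\iint\cL_{Z^\perp}G\,d\nu\,d\nu .
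\end{equation}
In particular $\int v[\nu]\cdot x\,d\nu=0$. If $\nu$ has mass at most $a$, where $\ep^{10}\le a\lesssim1$, then $\omega\le M\ep^{-2}$ and rearrangement give
\begin{equation}\label{rear}
\int\big(1+|\ln|x-y||\big)d\nu(y)\lesssim aL,\qquad\int\frac{d\nu(y)}{|x-y|}\lesssim\frac{\sqrt a}\ep,\qquad\int\ln_+\frac\ep{|x-y|}\,d\nu(y)\le2M .
\end{equation}

\subsection{Formal derivation of the dynamical system}
This subsection is only motivation. If the cores were points, one would have $\gamma_i\dot q_i=-\nabla_{q_i}^\perp H$. In the setting of Theorem \ref{limit}(2), write
\begin{equation}\label{vars}
q_i=|q_i|e^{\ii(\theta_i-\Omega t)},\qquad u_i=|q_i|^2-R_i^2,\qquad y_i=\frac{\gamma_i\sqrt L}{2\mm_i}u_i,\qquad\tau=\sqrt L\,t .
\end{equation}
Then $\Omega_i(q_i)\approx\Omega-\sqrt L\,y_i$, so $d\theta_i/d\tau\approx y_i$. The radii change only through the torques $q_i\cdot w_i\approx\sum_{j\ne i}\gamma_jV_{ij}'(\theta_i-\theta_j)$. Together these give \eqref{newton}. The torques are of the same size as the error in Theorem \ref{main}(2), which is why the finer law (3) is needed.

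\section{Concentration estimates of the vorticity}

By conservation of $\int|x|^2d\mu$, there is $R_0\ge M$ such that every disc of radius at most one and of mass at least $\frac12\min_i\gamma_i$ is centered in $B(0,R_0)$. Let $\DD=\overline{B(0,R_0+4)}$.

We shall fix four constants in this order: $b\ge10$ large, $\kappa$ small, $D$ large, $c_0\le1$ small. Then $\ep$ is taken small. In this section and in Section \ref{sec41}, the letter $C$ denotes constants independent of $D$ and $c_0$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $D$, but not on $c_0$. Put
\[r=\frac\kappa L,\qquad\eta=\frac D{L^2},\qquad\cC_i=B(q_i,\eta),\qquad\lambda=1+\frac1{Ld^2}.\]
Fix $\zeta\in C_c^\infty(B(0,1);[0,1])$ equal to one on $B(0,\frac12)$. Throughout this section we assume that, on some interval $[0,T]$, there are $C^1$ curves $q_i$ with
\begin{gather}
\int(x-q_i)\,\zeta\Big(\frac{x-q_i}r\Big)d\mu=0,\label{B1}\\
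\iint_{\cC_i^2}\ln\frac1{|x-y|}\,d\mu\,d\mu\ge\gamma_i^2L-D,\qquad\supp\mu\subset\DD,\label{B2}\\
d\ge\frac1{ML},\qquad\sigma\le c_0.\label{B3}
\end{gather}
We often use that $d^{-1}\lesssim L$, $d^{-2}\le L\lambda$ and $\lambda\lesssim L$.

\subsection{The cores and the tail}
At each time, let $\mu_i=\mu|_{\cC_i}$ be the cores, put $\mu^c=\sum_i\mu_i$, and let $\mu^*=\mu-\mu^c$ be the tail. Denote their velocity fields by $v_i,v^c,v^*$. This splitting is never differentiated in time.

By \eqref{rear}, the integral in \eqref{B2} is at most $\mu(\cC_i)^2L+C$. Together with the bound on the total mass, this gives
\begin{equation}\label{mass}
\mu(\cC_i)=\gamma_i+O(1/L),\qquad\mu^*(\DD)\le m,\qquad\iint\ln\frac1\rho\,d\mu_i\,d\mu_i=\gamma_i^2L+O(1).
\end{equation}
Here $m=D'/L$, with a constant $D'$ determined by $D$.

\begin{lemma}\label{test}
If $|Z|+r\Lip Z\le1$ on $\DD$, then
\begin{equation}\label{t1}
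\int v\cdot Z\,d\mu=\int v^c\cdot Z\,d\mu^c+O(1).
\end{equation}
For every Lipschitz field $Z$,
\begin{equation}\label{t2}
\int v^c\cdot Z\,d\mu_i=\gamma_iZ(q_i)\cdot\big(-\Omega_i(q_i)q_i^\perp+w_i\big)+O\big(|Z(q_i)|+\Lip_{\cC_i}Z\big).
\end{equation}
Consequently
\begin{equation}\label{qdot}
\dot q_i=-\Omega_i(q_i)q_i^\perp+w_i+O(1)=O(L).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ker2} and \eqref{rear}, the pairs in \eqref{sym} with a point in the tail contribute $O(m(r^{-1}+L))=O(1)$. This is \eqref{t1}.

In \eqref{t2}, the field $Z-Z(q_i)$ contributes $O((1+\eta L+\eta/d)\Lip_{\cC_i}Z)$. So we may take $Z$ to be a constant unit vector. The other cores give $\gamma_iZ\cdot w_i+O(m/d+\eta/d^2)$. By \eqref{sym} and \eqref{mass}, the core itself gives $\frac12\gamma_i^2L\,Z^\perp\cdot\nabla A(q_i)+O(1)$. Now use
\begin{equation}\label{Om}
\tfrac12\gamma_iL\,\nabla A(q)=\Omega_i(q)\,q .
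\end{equation}

Finally, differentiate \eqref{B1}. The matrix multiplying $\dot q_i$ is $-\gamma_iI+O(1/L)$, and \eqref{t1}--\eqref{t2} evaluate the other term.
\end{proof}

\subsection{A local energy}
Fix $i$ and write $q,\gamma,w,\cC$ for $q_i,\gamma_i,w_i,\cC_i$. Also write $\Omega=\Omega_i(q)$ and $A_q=A(q)$. For functions of a single point $x$, the symbol $\rho$ means $\rho(x,q)$. Define
\[
s(x,q)=\ln\frac\rho r+\frac{(A(x,q)-A_q)\ln\rho-S(x,q)+S(q,q)}{A_q}+\frac{L(|x|^2-|q|^2)}{4\jb q^2}.
\]
This is the normalized stream function of the filament in its rotating frame:
\begin{equation}\label{stream}
\gamma A_q\,s=-\gamma G(x,q)+\tfrac12\Omega|x|^2+(\text{a function of }q).
\end{equation}
Let $U=U_i=\{\rho<e^{b+10}r\}$. If $\kappa e^b$ is small, the sets $U_i$ are disjoint, and $U_i$ is at distance at least $\frac12|q_i-q_j|$ from $\cC_j$ for $j\ne i$. Moreover, in $U$,
\begin{equation}\label{sest}
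|s-\ln(\rho/r)|\le\tfrac1{10},\qquad|\nabla_x^as|\le C\rho^{-a}\ \ (a=1,2),\qquad|(\nabla_x+\nabla_q)s|\le C,
\end{equation}
with $C$ independent of $b$. Hence we can fix $b$ so large, and then $\kappa$ so small, that the following hold. The set $U$ contains $B(q,r)$ and every point within $\rho$-distance $r$ of $U\cap\{s\le b+7\}$. For $x,y\in U$ and $\delta\le1$,
\begin{equation}\label{slow}
s(x)\ge b-6,\quad\rho(x,y)\le r\delta\quad\Longrightarrow\quad|s(x)-s(y)|\le\delta .
\end{equation}
Functions of $s$ that vanish for $s\ge b+7$ are always extended by zero outside $U$. For an interval $I$, let $nI$ be its concentric dilate, and let $\Sigma(I)=\{x\in U:s\in I\}$.

\smallskip\noindent\emph{Light chains.}
Let $n_*=30^4$ and
\[\delta_j=n_*^{-j},\qquad r_j=r\delta_j,\qquad m_j=m\delta_j^{3/4}.\]
Let $J$ be the first index with $\delta_J\le\ep^3$. Then
\begin{equation}\label{sums}
\sum_j\frac{m_j^2}{\delta_j}\lesssim L^{-2},\qquad\sum_j\frac{m_j^3}{r_j^2}\lesssim L^{-1}.
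\end{equation}
Divide $I_0=[b,b+1]$ into $n_*$ equal children, and repeat. The intervals of generation $j$ have length $\delta_j$. For each such $I$, let $\beta_I$ be a rescaled copy of a fixed bump with values in $[0,1]$, equal to one on $10I$ and supported in $12I$. Put
\[a_I(t)=\int\beta_I(s)\,d\mu .\]
A chain $I_0\supset\dots\supset I_n$ of successive generations is \emph{light} if $a_{I_j}\le m_j$ for all $j\le n$. By \eqref{mass}, $a_{I_0}\le m$.

Fix a smooth $\varpi:[0,\infty)\to[0,1]$ equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$. For a child $I'$ of an interval $I$ of generation $j$, put
\[
\pi_{I'}=\frac{\varpi(a_{I'}/m_{j+1})}{\max\{1,\sum_{I''}\varpi(a_{I''}/m_{j+1})\}},
\]
where $I''$ runs over the children of $I$. By bounded overlap, $\sum_{I''}a_{I''}\le13a_I$. So if $a_I\le m_j$, some child has $a_{I''}\le13m_j/n_*\le m_{j+1}/2$, and therefore $\sum_{I'}\pi_{I'}=1$. It follows that
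\[\pi(\mathbf I)=\pi_{I_1}\cdots\pi_{I_J},\qquad\mathbf I=(I_0,\dots,I_J),\]
is a probability distribution carried by light chains. It is Lipschitz in time.

\smallskip\noindent\emph{Definition of the energy.}
Fix a smooth $\chi:\R\to[0,1]$ equal to one on $(-\infty,-\frac12]$ and to zero on $[\frac12,\infty)$. For a chain $\mathbf I$ with midpoints $s_j$, let $\chi_j=\chi((s-s_j)/\delta_j)$. Put
\[\ell_j(\rho)=\ell(\rho/r_j)-\ell(\rho/r_{j+1})\quad(j<J),\qquad\ell_J(\rho)=\ell(\rho/r_J).\]
These functions are nonnegative, vanish for $\rho\ge r_j$, and satisfy $\sum_j\rho|\ell_j'(\rho)|\lesssim1$. For $j<J$, the function $\ell_j$ is bounded, and constant for $\rho\le r_{j+1}/2$. Define
\[
k_{\mathbf I}(x,y)=A(x,y)\sum_{j=0}^J\frac{\chi_j(x)+\chi_j(y)}2\,\ell_j(\rho(x,y)),
\]
\[
\cE_{\mathbf I}=\frac12\iint k_{\mathbf I}\,d\mu\,d\mu,\qquad\cE=\cE_i=\sum_{\mathbf I}\pi(\mathbf I)\,\cE_{\mathbf I}.
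\]
By construction,
\begin{equation}\label{kprop}
0\le k_{\mathbf I}\le G_r\mathbf 1_{U\times U},\qquad k_{\mathbf I}(x,y)=G_r(x,y)\ \text{ if }\rho(x,q)\le4r .
\end{equation}

\begin{lemma}\label{strip}
Let $I_0\supset\dots\supset I_n$ be light. Then
\[|\nabla^a(G-G_{r_n})\mu^*|\lesssim m_nr_n^{-a}\quad\text{on }\Sigma(5I_n),\qquad a=1,2 .\]
If $Z$ is supported in $\Sigma(5I_n)$ and $|Z|+r_n\Lip Z\le1$, then
\[\Big|\int v^*\cdot Z\,d\mu^*\Big|\lesssim\frac{m_n^2}{r_n}.\]
For $n=0$, both statements hold with $\DD$ in place of $\Sigma(5I_0)$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma(5I_n)$ and $j\le n$. By \eqref{slow}, the set $\{\rho(x,\cdot)\le r_j\}$ lies in $\Sigma(10I_j)$, so
\begin{equation}\label{balls}
\mu\{\rho(x,\cdot)\le r_j\}\le m_j .
\end{equation}
Summing \eqref{ker1} over the corresponding shells gives the bound $\sum_{j\le n}m_jr_j^{-a}\lesssim m_nr_n^{-a}$. This proves the first statement, and it bounds the contribution of $G-G_{r_n}$ to the second.

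For the contribution of $G_{r_n}$, symmetrize as in \eqref{sym}. Only pairs in $\Sigma(10I_n)$ occur, so \eqref{ker2} and \eqref{rear} give $O(m_n^2(r_n^{-1}+L))$. For $n=0$, use $\mu^*(\DD)\le m$ in place of \eqref{balls}.
\end{proof}

\subsection{Energy estimate}
\begin{proposition}\label{key}
For $0\le t\le T$ and every $i$,
\[\Big|\frac{\cE_i(t)}{A(q_i(t))}-\frac{\cE_i(0)}{A(q_i(0))}\Big|\lesssim\sigma(t)+\frac1L .\]
\end{proposition}

\begin{proof}
\emph{Step 1: the moving frame and a first corrector.}
Put $\tilde w=\dot q+\Omega q^\perp$. By \eqref{qdot}, $\tilde w=w+O(1)=O(1/d)$. Set
\[\bar v=v+\Omega x^\perp-\tilde w,\qquad\bar v^c=\bar v-v^*,\qquad\partial=\tilde w\cdot(\nabla_x+\nabla_y+\nabla_q).\]
Let $k(x,y,q)$ be symmetric in $x,y$, and let $k$ and $f(x,q)$ be invariant under simultaneous rotation of their arguments. The transport equation then gives
\begin{equation}\label{frame}
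\frac d{dt}\Big(\frac12\iint k\,d\mu\,d\mu+\int f\,d\mu\Big)=\int\bar v\cdot\nabla(k\mu+f)\,d\mu+\frac12\iint\partial k\,d\mu\,d\mu+\int\partial f\,d\mu .
\end{equation}
This applies to $k_{\mathbf I}$, because its gradient is integrable and $\omega$ and $v$ are bounded.

For $\rho\ge2r$, replacing $\mu_i$ by $\gamma\delta_q$ changes $v_i$ by $O(m/r+\eta/r^2)=O(1)$. So by \eqref{stream},
\begin{equation}\label{own}
v_i+\Omega x^\perp=\gamma A_q\nabla^\perp s+O(1)\qquad\text{on }\DD\cap\{\rho\ge2r\}.
\end{equation}
In $U$, the other cores induce the velocity $w+O(1+r/d^2)=\tilde w+O(\lambda)$. Hence
\begin{equation}\label{tang}
|\bar v^c\cdot\nabla s|\lesssim L\lambda,\qquad|\bar v^c|+r|\nabla\bar v^c|\lesssim L\qquad\text{on }U\cap\{\rho\ge2r\}.
\end{equation}

Fix a smooth $\Phi$ with $\Phi(s)=-s$ for $s\le2$ and $\Phi(s)=0$ for $s\ge3$. Define
\[f(x,q)=\gamma A_q\Phi(s)-\gamma G_r(x,q).\]
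For $\rho\le4r$ this equals
\[
\gamma\Big[A(x,q)\Big(\ln\frac r\rho-\ell\Big(\frac\rho r\Big)\Big)+(A(x,q)-A_q)\ln\frac1r+S(x,q)-S(q,q)\Big]-\frac\Omega2(|x|^2-|q|^2).
\]
Thus $f$ is smooth and supported in $U$. By this formula, \eqref{sest} and \eqref{Om},
\begin{equation}\label{fest}
\begin{gathered}
|f|+|(\nabla_x+\nabla_q)f|\lesssim\rho/r,\qquad|\nabla_x^af|\lesssim r^{-a}\quad(a=1,2),\\
\nabla_xf(q,q)=-\tfrac12\gamma\ln(r/\ep)\,\nabla A(q)+O(1).
\end{gathered}
\end{equation}

In Steps 2--4 we fix a time and a chain that is light at that time. We evaluate \eqref{frame} with $k=k_{\mathbf I}$, and write $\Psi=k\mu+f$. Let $\Theta$ be a smooth function of $\rho/r$, equal to one for $\rho\le2r$ and to zero for $\rho\ge3r$.

\smallskip\noindent\emph{Step 2: the terms containing $\partial$.}
Since $\dot A_q=\tilde w\cdot\nabla A(q)$ and $|\tilde w|\lesssim L$,
\[\partial A(x,y)=\Big(\frac{\dot A_q}{A_q}+O\big(L|x-q|+L|y-q|\big)\Big)A(x,y)\qquad\text{on }U\times U .\]
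The error contributes $O(L\eta\cdot L)$ on $\cC^2$, and $O(Lr\cdot mL)$ on pairs with a point in the tail. Both are $O(1)$.

When $\partial$ falls on the $\ell_j$, it gives $-A(x,y)\cL_{\tilde w}\ln\rho$ on $\cC^2$, and a total of $O(Lm)$ on the other pairs. When it falls on the $\chi_j$, it gives $O(\sum_jL\delta_j^{-1}\cdot Lm_j^2)=O(1)$, by \eqref{sest}, \eqref{rear} and \eqref{sums}. By \eqref{fest}, $\int|\partial f|\,d\mu\lesssim L(\eta/r+m)\lesssim1$. Therefore
\begin{equation}\label{s2}
\frac12\iint\partial k\,d\mu\,d\mu+\int\partial f\,d\mu=\frac{\dot A_q}{A_q}\cE_{\mathbf I}-\frac12\iint A\,\cL_{\tilde w}\ln\rho\,d\mu_i\,d\mu_i+O(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the neighbourhood of the core.}
Put $W=(G-G_r)(\mu-\gamma\delta_q)$ and $X=-\nabla^\perp W$. On $\supp\Theta$, by \eqref{kprop} and \eqref{stream},
\[\Psi=G\mu-W-\tfrac12\Omega|x|^2+\text{const}.\]
There we have $\bar v=-\nabla^\perp\Psi+Y$ with $Y=X-\tilde w$, and so $\bar v\cdot\nabla\Psi=Y\cdot\nabla\Psi$.

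By \eqref{ker1}, the measures $\mu_i-\gamma\delta_q$ and $\mu^*$ contribute $O(L^{a-1})$ to $\nabla^aW$. The other cores contribute $O(d^{-a})$. In particular $X(q)=w+O(1)$, and
\begin{equation}\label{Yest}
|Y|+r|\nabla Y|+r^2|\nabla^2Y|\lesssim\lambda\qquad\text{on }\supp\Theta .
\end{equation}
Now
\[\int\Theta\,\bar v\cdot\nabla\Psi\,d\mu=\frac12\iint\cL_{\Theta Y}G_r\,d\mu\,d\mu+\int\Theta Y\cdot\nabla f\,d\mu .\]
By \eqref{ker2} and \eqref{fest}, the terms involving the tail are $O(mL\lambda)=O(\lambda)$. On $\cC^2$ we have $G_r=A\ln(r/\rho)$, and \eqref{mass} gives
\[
\frac12\iint\cL_YG_r\,d\mu_i\,d\mu_i=\frac{\gamma^2}2\ln\frac r\ep\;Y(q)\cdot\nabla A(q)-\frac12\iint A\,\cL_Y\ln\rho\,d\mu_i\,d\mu_i+O(\lambda).
\]
Also $\int Y\cdot\nabla f\,d\mu_i=\gamma Y(q)\cdot\nabla_xf(q,q)+O(\lambda)$. By \eqref{fest}, the two terms containing $\ln(r/\ep)$ cancel. Thus
\begin{equation}\label{s3}
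\int\Theta\,\bar v\cdot\nabla\Psi\,d\mu=-\frac12\iint A\,\cL_Y\ln\rho\,d\mu_i\,d\mu_i+O(\lambda).
\end{equation}

\smallskip\noindent\emph{Step 4: the flux through the tail.}
We claim that
\begin{equation}\label{s4}
\int(1-\Theta)\,\bar v\cdot\nabla\Psi\,d\mu=O(\lambda).
\end{equation}
The integrand is supported in $U\cap\{\rho\ge2r\}$. There $\mu=\mu^*$ and $\Psi=\gamma A_q\Phi(s)+\varphi$, where $\varphi=k\mu^*$.

For the term $\Phi(s)$, the field $\bar v^c$ contributes $O(mL\lambda)$ by \eqref{tang}. The field $v^*$ contributes $O(m^2/r^2)$, by Lemma \ref{strip} with $n=0$.

For the term $\varphi$, the field $\bar v^c$ contributes $\frac12\iint\cL_Zk\,d\mu^*d\mu^*$, with $Z=(1-\Theta)\bar v^c$. Derivatives of $A$ and of the $\ell_j$ give $O(m^2L^2)$. Derivatives of the $\chi_j$ give $O(\sum_jL\lambda\delta_j^{-1}\cdot Lm_j^2)=O(\lambda)$, by \eqref{tang} and \eqref{sums}.

It remains to bound the cubic term $\int(1-\Theta)\,v^*\cdot\nabla\varphi\,d\mu^*$. Let $\zeta_n$ be a rescaled bump function of $s$, equal to one on $4I_n$ and supported in $5I_n$. Since $5I_{n+1}\subset4I_n$, we can use the partition
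\[1-\Theta=(1-\Theta-\zeta_0)+\sum_{n<J}(\zeta_n-\zeta_{n+1})+\zeta_J .\]

On the support of $\zeta_n-\zeta_{n+1}$, the value of $s$ is at distance at least $\frac32\delta_{n+1}$ from $I_{n+1}$. Let $\iota=1$ where $s$ is below this interval, and $\iota=0$ where it is above. By \eqref{slow}, $\chi_j(x)=\chi_j(y)=\iota$ whenever $j>n$, $x$ is near that support, and $\rho(x,y)\le r_j$. Hence, near that support,
\[
\varphi-\iota\,G\mu^*=-\iota\,(G-G_{r_n})\mu^*+\sum_{j\le n}\int A\Big(\frac{\chi_j(x)+\chi_j(y)}2-\iota\Big)\ell_j\,d\mu^*(y).
\]
By Lemma \ref{strip} and \eqref{balls}, the derivatives of order $a=1,2$ of this function are $O(m_nr_n^{-a})$. Since $v^*\cdot\nabla G\mu^*=0$ pointwise, we may replace $\varphi$ by $\varphi-\iota\,G\mu^*$. Apply Lemma \ref{strip} to the field $(\zeta_n-\zeta_{n+1})\nabla(\varphi-\iota\,G\mu^*)$. It gives
\[\Big|\int(\zeta_n-\zeta_{n+1})\,v^*\cdot\nabla\varphi\,d\mu^*\Big|\lesssim\frac{m_n^3}{r_n^2}.\]
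These bounds sum to $O(1/L)$ by \eqref{sums}.

On the support of $1-\Theta-\zeta_0$ we have $\varphi=\iota\,G_r\mu^*$, with $\iota\in\{0,1\}$ locally constant. The same argument gives $O(m^3/r^2)$.

On the support of $\zeta_J$, \eqref{rear} and \eqref{balls} give $|v^*|\lesssim\ep^{-1}$ and $|\nabla\varphi|\lesssim Lm_J/r_J+\ep^{-1}$. This piece is therefore $O(\delta_J^{1/2}\ep^{-1}+\delta_J^{3/4}\ep^{-2})=O(1)$. This proves \eqref{s4}.

Adding \eqref{s2}, \eqref{s3} and \eqref{s4}, we obtain, for every light chain,
\begin{equation}\label{chain}
\frac d{dt}\Big(\cE_{\mathbf I}+\int f\,d\mu\Big)=\frac{\dot A_q}{A_q}\cE_{\mathbf I}-\frac12\iint A\,\cL_X\ln\rho\,d\mu_i\,d\mu_i+O(\lambda).
\end{equation}

\smallskip\noindent\emph{Step 5: the variation of the weights.}
Consider a time at which all the $\pi_{I'}$ are differentiable. Let $I_0\supset\dots\supset I_j$, with $j<J$, have positive probability, and let $I'$ be a child of $I_j$. Apply \eqref{frame} to $a_{I'}$. By \eqref{tang}, \eqref{sest} and Lemma \ref{strip},
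\[
|\dot a_{I'}|\lesssim\frac{m_jL\lambda}{\delta_j}+\frac{m_j^2}{r_j^2},\qquad\text{and so}\qquad|\dot\pi_{I'}|\lesssim\frac{L\lambda}{\delta_j}+\frac{m_j}{r_j^2}.
\]
Moreover $\sum_{I'}\dot\pi_{I'}=0$, and $\dot\pi_{I'}=0$ whenever $\pi_{I'}=0$.

The kernels of two chains through $I_j$ differ only on $\Sigma(10I_j)^2$, and there by at most $G_r$. By \eqref{rear}, their energies differ by $O(Lm_j^2)$. Now differentiate the product $\pi(\mathbf I)$. In the terms where the derivative falls on $\pi_{I_{j+1}}$, the identity $\sum_{I'}\dot\pi_{I'}=0$ lets us subtract the energy of one fixed chain through $I_j$. The remaining weights sum to one. By \eqref{sums},
\begin{equation}\label{s5}
\Big|\sum_{\mathbf I}\dot\pi(\mathbf I)\,\cE_{\mathbf I}\Big|\lesssim\sum_jLm_j^2\Big(\frac{L\lambda}{\delta_j}+\frac{m_j}{r_j^2}\Big)\lesssim\lambda .
\end{equation}
Hence \eqref{chain} holds for almost every $t$ with $\cE$ in place of $\cE_{\mathbf I}$.

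\smallskip\noindent\emph{Step 6: the strain on the core.}
The double integral in \eqref{chain} may be as large as $L\lambda$. We show that it is a time derivative up to $O(\lambda)$.

Write $Q_0(x)=Q(x,x)$. For a smooth field $Z$ and $x,y\in\cC$, Taylor's formula gives
\begin{equation}\label{quad}
\cL_Z\ln\rho=\frac{Q_0(q)(x-y)\cdot Q_0(q)B_Z(x-y)}{|Q_0(q)(x-y)|^2}+O\big(\eta\|Z\|_{C^2(\cC)}\big),
\end{equation}
where $B_Z=\big(DZ+Q_0^{-1}(Z\cdot\nabla)Q_0\big)(q)$. Let $B=B_X$. By \eqref{Yest}, $|B|\lesssim L\lambda$ and $\eta\|X\|_{C^2(\cC)}\lesssim\lambda$. Since $\operatorname{div}X=0$ and $\det Q_0=1$, the matrix $B$ has trace zero. So there is a quadratic form $\Pi$ in $x-q$ with $-\nabla^\perp\Pi=B(x-q)$.

We claim that $|\dot B|\lesssim L^3\lambda$. The matrix $B$ is linear in $\nabla W(q)$ and $\nabla^2W(q)$, with coefficients smooth in $q$. For $a=1,2$,
\[\nabla^aW(q)=\int\Xi(y,q)\,d\mu(y)-\gamma\,\Xi(q,q),\qquad\Xi(y,q)=\nabla_x^a(G-G_r)(q,y).\]
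We have $|\nabla\Xi|+r|\nabla^2\Xi|\lesssim L^3$ everywhere. On the other cores this quantity is $O(d^{-3})=O(L^2\lambda)$. On $\cC$ it is $O(\ln L)$, because $G-G_r=A\ln(1/r)+S$ for $\rho\le r/2$. The claim now follows from Lemma \ref{test}, applied with $Z=\nabla_y\Xi$, and from $|\dot q|\lesssim L$.

Now differentiate $\int\Theta\Pi\,d\mu$. The term containing $\dot B$ is $O(L^3\lambda(\eta^2+mr^2))=O(\lambda)$. The term containing $\dot q$ is $O(L\cdot L\lambda(\eta+mr))=O(\lambda)$. In the transport term, the tail contributes $O(\lambda)$ by \eqref{t1}, and the other cores contribute $O(L\lambda\eta/d)=O(\lambda)$. By \eqref{sym} and \eqref{quad},
\begin{align*}
\frac d{dt}\int\Theta\Pi\,d\mu&=-\frac12\iint\cL_{B(x-q)}G\,d\mu_i\,d\mu_i+O(\lambda)\\
&=\frac12\iint A\,\cL_X\ln\rho\,d\mu_i\,d\mu_i+O(\lambda).
\end{align*}

\smallskip\noindent\emph{Conclusion.}
The function $F=\cE+\int(f+\Theta\Pi)\,d\mu$ satisfies $\dot F=(\dot A_q/A_q)\cE+O(\lambda)$. By \eqref{fest} and $\lambda\lesssim L$, we have $|F-\cE|\lesssim1/L$. Since $|\dot A_q|\lesssim L$, it follows that $\frac d{dt}(F/A_q)=O(\lambda)$. Integrating in time proves the proposition.
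\end{proof}

\section{Localization of the vortices and proof of the main theorem}

\subsection{Localization of the vortices}\label{sec41}
We first construct the initial centers. By \eqref{H1}, \eqref{H2} and \eqref{rear}, the initial mass of $B(z_i,\sqrt\ep)$ differs from $\gamma_i$ by at most $C/L$. The mass outside these discs is at most $C/L$. For $q_i\in B(z_i,r/4)$, the left side of \eqref{B1} is therefore a function of $q_i$ with derivative $-\gamma_iI+O(1/L)$, and its size at $z_i$ is at most $CL^{-2}$. So it has a zero $q_i(0)$ with $|q_i(0)-z_i|\le CL^{-2}$.

For large $D$, conditions \eqref{B2} and \eqref{B3} hold strictly at $t=0$. The implicit function theorem continues the $q_i$ as $C^1$ solutions of \eqref{B1} for as long as these conditions hold.

\begin{proposition}\label{close}
Let $D$ be large and $c_0$ small. On any interval $[0,T]$ where \eqref{B1}--\eqref{B3} hold, Theorem \ref{main}(1) is true, and \eqref{B2} holds with $D/2$ and $B(0,R_0+\frac72)$ in place of $D$ and $\DD$.
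\end{proposition}

\begin{proof}
By \eqref{H2} and \eqref{kprop}, $\cE_i(0)/A(q_i(0))\ge\frac12\gamma_i^2\ln(r/\ep)-C$. Given $D$, take $c_0$ and $\ep$ so small that the error in Proposition \ref{key} is at most one. The upper bound in \eqref{kprop}, together with $|A(x,y)-A(q_i)|\le C/L$ on $U_i^2$, then gives
\[\gamma_i^2\ln\frac r\ep-C\le\iint_{U_i^2}\ln\frac r{|x-y|}\,d\mu\,d\mu .\]
By \eqref{rear}, it follows that
\[\iint_{U_i^2}\ln_+\frac{|x-y|}\ep\,d\mu\,d\mu\le\big(\mu(U_i)^2-\gamma_i^2\big)\ln\frac r\ep+C .\]
Thus $\mu(U_i)\ge\gamma_i-C/L$ for every $i$. The $U_i$ are disjoint, so the bound on the total mass gives $\mu(U_i)\le\gamma_i+C/L$. Consequently
\begin{equation}\label{logm}
\iint_{U_i^2}\ln_+\frac{|x-y|}\ep\,d\mu\,d\mu\le C .
\end{equation}

Choose $\hat q_i$ with $\int_{U_i}\ln_+(|x-\hat q_i|/\ep)\,d\mu\le C$. Then $\mu(U_i\setminus B(\hat q_i,\sqrt\ep))\le C/L$. In particular $B(\hat q_i,\sqrt\ep)$ meets $\cC_i$, so the cutoff in \eqref{B1} equals one on it. Hence \eqref{B1} gives
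\[|\hat q_i-q_i|\le C(\sqrt\ep+r/L)\le CL^{-2}.\]
This proves (1). For large $D$ it also gives $B(\hat q_i,\sqrt\ep)\subset\cC_i$. By \eqref{logm}, the integral in \eqref{B2} is then at least $\mu(\cC_i)^2L-C\ge\gamma_i^2L-C$. Since $C$ does not depend on $D$, we may take $D\ge2C$.

We turn to the support. Let $\phi=e^{L\beta(|x|)}$, where $\beta$ is smooth and nondecreasing, vanishes on $[0,R_0+1]$, and equals $4$ on $[R_0+2,\infty)$. By monotonicity,
\[|\nabla\phi|\lesssim L\phi,\qquad|\nabla\phi(x)-\nabla\phi(y)|\lesssim L^2(\phi(x)+\phi(y))\,|x-y| .\]
On $\supp\nabla\phi$ we have $\mu=\mu^*$ and $|v^c|\lesssim1$. So \eqref{sym} and \eqref{ker2} give
\[\frac d{dt}\int\phi\,d\mu\lesssim(L+mL^2)\int\phi\,d\mu\lesssim L\int\phi\,d\mu .\]
Since $t\le\sigma\le c_0$, for small $c_0$ we obtain $\mu\{|x|\ge R_0+2\}\lesssim\ep^3$. By \eqref{rear}, $|v|\lesssim1$ on $\DD\cap\{|x|\ge R_0+3\}$. Therefore $\supp\mu\subset B(0,R_0+3+O(c_0))$.
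\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
By Proposition \ref{close} and continuity, the curves extend until equality holds in one of the conditions \eqref{B3}. This is the time $T_\ep$. Statement (1) has been proved, and (2) is \eqref{qdot}.

\begin{proof}[Proof of (4)]
Split the conserved energy using $G=G_r+(G-G_r)$. By \eqref{kprop}, the quantities $\frac12\iint G_r\,d\mu\,d\mu$ and $\sum_i\cE_i$ differ only through pairs of tail points. Their difference is thus $O(m^2L)$.

The kernel $G-G_r$ is $O(\ln L)$, and its gradient is $O(L)$. In its energy we may therefore replace $\mu$ by $\sum_i\gamma_i\delta_{q_i}$, with error $O(m\ln L+\eta L)$. Hence
\begin{multline*}
\frac12\iint G\,d\mu\,d\mu=\sum_i\Big(\cE_i+\frac{\gamma_i^2}2\Big(A(q_i)\ln\frac1r+S(q_i,q_i)\Big)\Big)\\
+\sum_{i<j}\gamma_i\gamma_jG(q_i,q_j)+O\Big(\frac{\ln L}L\Big).
\end{multline*}
Put
\[\Lambda_i=\ln\frac1r+\frac{2\cE_i(0)}{\gamma_i^2A(q_i(0))},\]
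which is $L+O(1)$ by \eqref{mass}. Proposition \ref{key} now gives (4).
\end{proof}

\begin{proof}[Proof of (3)]
We use the notation of Section 3. Define on $\DD$
\[g(x,q)=\frac{|x|^2-|q|^2}2-\frac{2\jb q^2}L\big(s+\Phi(s)\big),\]
recalling that $\Phi(s)$ is zero outside $U$. For $\rho\le3r$ the second term vanishes. Outside $U$, the first term cancels against the last term in the definition of $s$. Thus $g$ is smooth and, with derivatives taken in both variables,
\[|g|\lesssim\frac{\ln L}L,\qquad|\nabla^ag|\lesssim\frac1{L(r+\rho)^a}\quad(a=1,2).\]
Set
\[P_i=\frac\gamma2|q|^2+\int g(x,q)\,d\mu-\sum_{j\ne i}\gamma_j\,g(q_j,q).\]
The first inequality in (3) follows from \eqref{mass}. By rotation invariance,
\begin{multline*}
\dot P_i=\tilde w\cdot\Big(\gamma q+\int\nabla_qg\,d\mu-\sum_{j\ne i}\gamma_j\nabla_qg(q_j,q)\Big)\\
+\int(v+\Omega x^\perp)\cdot\nabla_xg\,d\mu-\sum_{j\ne i}\gamma_j(\dot q_j+\Omega q_j^\perp)\cdot\nabla_xg(q_j,q).
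\end{multline*}
Since $\nabla_qg=-q$ on $\cC$, the first line is $O(1/(Ld))$. We split the integral in the second line into four parts.

(a) For $j\ne i$, consider $\int(v^c+\Omega x^\perp)\cdot\nabla_xg\,d\mu_j$. By \eqref{t2} and \eqref{qdot}, it cancels the corresponding term of the last sum up to $O(1/(Ld^2))$.

(b) Since $\nabla_xg=x$ on $\cC$, the other cores acting on $\mu_i$ give $\gamma\,q\cdot w+O(1/(Ld))$.

(c) Consider the interactions of the tail with itself and with the cores $\mu_j$, $j\ne i$. Symmetrize them and use \eqref{ker2}. The first is $O(m^2L)$. For $y\in\cC_j$ we have $|\nabla g(y)|\lesssim1/(Ld)$ and $|\nabla g(x)-\nabla g(y)|\lesssim|x-y|/d$. So the others are $O(m/d)$.

(d) The remaining terms are
\[\int(v_i+v^*+\Omega x^\perp)\cdot x\,d\mu_i+\int(v_i+\Omega x^\perp)\cdot\nabla_xg\,d\mu^* .\]
Because $\int v[\nu]\cdot x\,d\nu=0$ for every $\nu$, their sum is $\int(v_i+\Omega x^\perp)\cdot(\nabla_xg-x)\,d\mu^*$. The field $\nabla_xg-x$ is bounded, is parallel to $\nabla s$, and vanishes for $\rho\le3r$. By \eqref{own}, this integral is $O(m)$.

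All the errors are $O(1/(Ld^2))$. This proves (3) and completes the proof of Theorem \ref{main}.
\end{proof}

\section{The leapfrogging phenomenon at finite distance}\label{sec5}

\begin{proof}[Proof of Theorem \ref{limit}(1)]
While $d\gtrsim1$, Theorem \ref{main}(2) gives $\frac d{dt}|q_i|^2=O(1)$. So on a fixed interval $[0,T_0]$ the radii remain separated, $T_\ep$ is not reached, and $|\Omega_i(q_i)-\Omega_j(q_j)|\asymp L$ for $i\ne j$. By Theorem \ref{main}(2) and the rotation invariance of $G$,
\[\frac d{dt}\,\frac{G(q_i,q_j)}{\Omega_j(q_j)-\Omega_i(q_i)}=q_i^\perp\cdot\nabla_xG(q_i,q_j)+O(1/L).\]
Since $q_i\cdot w_i=\sum_{j\ne i}\gamma_j\,q_i^\perp\cdot\nabla_xG(q_i,q_j)$, Theorem \ref{main}(3) gives $|q_i|=R_i+O(1/L)$. By Theorem \ref{main}(2), the angular velocity of $q_i$ is then $-\Omega_i(z_i)+O(1)$. Integrating proves the claim.
\end{proof}

In the resonant case we need to know that the tail absorbs little momentum.

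\begin{lemma}\label{mom}
There is $T_1>0$ with the following property. If $t\le\min(T_1,T_\ep)$ and $\big||q_i|^2-R_i^2\big|\le L^{-2/5}$ on $[0,t]$ for all $i$, then
\[L\,\Big|\sum_i\gamma_i\big(|q_i(t)|^2-|q_i(0)|^2\big)\Big|\lesssim\sqrt t+L^{-1/4}.\]
\end{lemma}

\begin{proof}
Put $a=\sqrt t+L^{-1/4}$. For small $T_1$ there is a radial function $\phi$, equal to $R_i^2$ where $\big||x|-R_i\big|\le a$, such that
\[\big|\phi-|x|^2\big|\lesssim a,\qquad|\nabla\phi|+a|\nabla^2\phi|\lesssim1 .\]
On $\supp\nabla\phi$ we have $\mu=\mu^*$ and $|v^c|\lesssim1/a$. Therefore
\[\Big|\frac d{dt}\int\phi\,d\mu\Big|\lesssim\frac ma+m^2\Big(\frac1a+L\Big)\lesssim\frac1{La}.\]
On the other hand, $\int(|x|^2-\phi)\,d\mu=\sum_i\gamma_i(|q_i|^2-R_i^2)+O(a/L)$. Since $\int|x|^2d\mu$ is conserved and $t/a\le a$, the lemma follows.
\end{proof}

Assume now the hypotheses of Theorem \ref{limit}(2) or of Theorem \ref{leap}. Use the variables \eqref{vars}, with a prime denoting $d/d\tau$, and put
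\[\tilde y_i=\frac{\sqrt L}{\mm_i}\Big(P_i-\frac{\gamma_i}2R_i^2\Big)=y_i+o(1).\]
While $|u_i|\le L^{-2/5}$ and $t\le\min(T_1,T_\ep)$, Theorem \ref{main}(2),(3) give
\begin{equation}\label{ode}
\theta_i'=y_i+\frac{w_i\cdot q_i^\perp}{\sqrt L\,|q_i|^2}+o(1),\qquad\mm_i\tilde y_i'=\gamma_i\,q_i\cdot w_i+O\Big(\frac1{Ld^2}\Big).
\end{equation}
By Taylor's formula, the $i$th self-interaction term of $H$ equals a constant plus $\frac12\Omega\gamma_iu_i-\frac12\mm_iy_i^2+o(1)$. So Theorem \ref{main}(4) and Lemma \ref{mom} give
\begin{equation}\label{en}
\Big[\sum_i\frac{\mm_i}2y_i^2-\sum_{i<j}\gamma_i\gamma_jG(q_i,q_j)\Big]_0^t=O(\sigma+\sqrt t)+o(1).
\end{equation}
Since $|G(q_i,q_j)|\lesssim\ln L$, this implies $|u_i|\lesssim(\ln L/L)^{1/2}$. The condition on $u_i$ therefore persists, and \eqref{ode}--\eqref{en} hold for all $t\le\min(T_1,T_\ep)$.

\begin{proof}[Proof of Theorem \ref{limit}(2)]
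While $d\gtrsim L^{-1/2}$ and $\tau$ is bounded, we have $\sigma=o(1)$, so $T_\ep$ is not reached. Away from the collisions of $\vartheta$, the system \eqref{ode} is \eqref{newton} up to $o(1)$, and Gronwall's lemma propagates the convergence. It remains to pass a simple collision, say of the pair $1,2$. In that case $R_1=R_2$, and hence $\gamma_1=\gamma_2$.

Put $\xi=\theta_1-\theta_2$, taken modulo $2\pi$, and $y=y_1-y_2$. Let $\mathsf Z$ consist of $\tau$, $\theta_1+\theta_2$, $\tilde y_1+\tilde y_2$, and $\theta_k,\tilde y_k$ for $k\ge3$.

In the limiting system, the mutual torques of the pair cancel in $\mathsf Z'$. Near the collision, $\mathsf Z'$ is therefore a smooth function of $(\xi,\mathsf Z)$. Conservation of energy reads
\[\tfrac14\mm_1\xi'^2=\gamma_1^2V_{12}(\xi)+(\text{a smooth function of }\xi,\mathsf Z).\]
So for $|\xi|\le a$, with $a$ small, the system takes the form $d\mathsf Z/d\xi=\mathsf F(\xi,\mathsf Z)$. The field $\mathsf F$ is continuous, and uniformly Lipschitz in $\mathsf Z$. Its unique solution across $\xi=0$ is the continuation described in the introduction.

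For the Euler flow, suppose that $|\xi|\le a$ and that $\mathsf Z$ is near its limiting value at the collision. Then \eqref{en} gives $\frac14\mm_1y^2=\gamma_1^2G(q_1,q_2)+O(1)$. Thus $|y|$ is large if $a$ is small, and $d\gtrsim|y|/\sqrt L$. In particular $T_\ep$ is not reached.

By \eqref{ode}, $\xi'=y+O(1/|y|)+o(1)$ keeps its sign, and $\mathsf Z'$ is bounded. Using \eqref{en} once more, we find
\[d\mathsf Z/d\xi=\mathsf F(\xi,\mathsf Z)+e_\ep(\xi),\]
where $e_\ep$ is uniformly bounded and tends to zero locally uniformly on $\xi\ne0$. Hence $\int|e_\ep|\,d\xi\to0$. Gronwall's lemma keeps $\mathsf Z$ near the limiting solution and gives its uniform convergence for $|\xi|\le a$. In particular the strictly monotone functions $\tau(\xi)$ converge, and so do their inverses. At the exit, $y$ converges by \eqref{en}. We repeat this argument at each collision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leap}]
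Write $\gamma,\mm,V$ for the common values, and put
\[y=y_1-y_2,\qquad\tilde y=\tilde y_1-\tilde y_2,\qquad p=|q_1|-|q_2| .\]
Then $p$ has the sign of $y$, and $|p|\asymp|y|/\sqrt L$. By Lemma \ref{mom}, $y_1+y_2=o(1)$. So \eqref{en} becomes
\begin{equation}\label{en2}
\frac{\mm}{4\gamma^2}\,y^2=G(q_1,q_2)-V(\theta_0)+O(\sigma+\sqrt t)+o(1).
\end{equation}

Consider $\rho(q_1,q_2)^2$ as a function of $p$, $\xi$ and the mean radius. It is smooth, is even in each of $p$ and $\xi$, and has a positive definite quadratic part. Proposition \ref{green} therefore gives, for a constant $\alpha>0$ and uniformly for $0<|\xi|\le\pi$,
\begin{equation}\label{exp}
\begin{gathered}
G(q_1,q_2)=V(\xi)-\frac{A(R)}2\ln\Big(1+\frac{\alpha p^2}{\xi^2}\Big)+o(1),\\
\xi\,\partial_\xi G=\frac{\xi V'(\xi)}{1+\alpha p^2/\xi^2}+o(1),\qquad\sgn(p)\,\partial_pG\le C\ln L .
\end{gathered}
\end{equation}
Also $G(q_1,q_2)=-A(R)\ln d+O(1)$, and the derivative of $G$ in the mean radius is $O(\ln L)$. The interaction term in $\xi'$ is thus
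\[-\frac\gamma{\sqrt L}\Big(\frac1{|q_1|}+\frac1{|q_2|}\Big)\partial_pG+o(1).\]
Hence \eqref{ode} gives
\begin{equation}\label{ode2}
\sgn(y)\,\xi'\ge|y|-o(1),\qquad\mm\,\tilde y'=2\gamma^2\partial_\xi G+O\Big(\frac1{Ld^2}\Big).
\end{equation}

\emph{Lifespan.} If $|y|\le1$, then \eqref{en2} gives $G(q_1,q_2)\le V(\theta_0)+C$, so $d\gtrsim\theta_0$. If $|y|\ge1$, then $d\ge|p|\gtrsim L^{-1/2}$. In both cases $d\gtrsim L^{-1/2}$, so $\sigma\lesssim t$. Thus $T_\ep\ge T_0$ for a small fixed $T_0\le T_1$.

\emph{Amplitude.} Let $\theta^*=(\theta_*+\pi)/2$. By Lemma \ref{mono} and Proposition \ref{green}, $-V'(\xi)\asymp1/\xi$ on $(0,\theta^*]$. By \eqref{en2} and \eqref{exp},
\[V(\xi)\ge V(\theta_0)-C\sqrt{T_0}-o(1).\]
After decreasing $T_0$, continuity gives $|\xi|\le\theta_0\theta^*/\theta_*<\pi$ on $[0,T_0]$.

\emph{Turns.} Fix a small $y_*>0$, and consider the band $|\tilde y|\le y_*$. There $d\gtrsim\theta_0$, while $|p|\lesssim y_*/\sqrt L\le y_*\theta_0$. So $|\xi|\asymp\theta_0$ and $|p|\le|\xi|$ in the band. Since $1/(L\theta_0^2)=o(1/\theta_0)$, \eqref{exp} and \eqref{ode2} give
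\[-\sgn(\xi)\,\tilde y'\asymp1/\theta_0 .\]
The band is therefore crossed downwards where $\xi>0$ and upwards where $\xi<0$. Each crossing takes a $\tau$-time of order $\theta_0$.

Above the band $\xi'\ge y_*/2$, and below it $\xi'\le-y_*/2$. Since $|\xi|\lesssim\theta_0$, the next crossing begins within a $\tau$-time $O(\theta_0)$. So $(\xi,p)$ winds clockwise about the origin, and each turn takes a $\tau$-time of order $\theta_0$. The interval $[0,T_0]$ has $\tau$-length $T_0\sqrt L$, which proves the theorem.
\end{proof}

\end{document}
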